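\documentclass[aps,prl,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf\noindent Transfer Directions in Two-Dimensional Gyrokinetics: Sharpness of the Fj{\o}rtoft Constraint and a Proof of Cascade Reversal}
\vspace{0.2cm}

The direction in which two-dimensional gyrokinetics moves electrostatic energy is derived here from the nonlinear equation itself, with no Galerkin truncation, Bessel series or statistical hypothesis. In his Comment \cite{ZC} (ZC) on the Letter of Plunk and Tatsuno \cite{PT} (PT), Zhu observed that the Fj{\o}rtoft constraint \cite{F} leaves the sign of a transfer open, and he proposed absolute equilibria \cite{K} as a guide to it. We prove three things. The constraint is attained, up to a constant, by almost complete transfers of either sign. When the ratio $\kappa$ of free to electrostatic energy is large, the generic direction is nevertheless forward, and the mean wavenumber grows linearly for a time that is a power of $\kappa$. Finally, the absolute equilibrium of the data does not decide whether this cascade takes place.

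We keep the hats and breves of ZC for the two transforms, with $\breve u(b)=\int_0^\infty J_0(bv)u(v)\,v\,dv$. The collisionless equation \cite{PCST} is
\begin{equation}\label{gk}
\partial_t\hat g(\kk,v)=\sum_{\pp+\qq=\kk}(\pp\times\qq)\,J_0(pv)\,\hat\varphi(\pp)\,\hat g(\qq,v),
\qquad \hat\varphi(\kk)=\beta(k)\,\breve{\hat g}(\kk,k).
\end{equation}
The periodic box has side $2\pi$, a velocity $v$ is measured by its gyroradius, $k=|\kk|$, and $g(\xx,v)$ is real with zero spatial mean. In $\beta(k)=2\pi/[1+\tau-I_0(k^2\rho^2)e^{-k^2\rho^2}]$ the parameters $\tau\ge0$ and $\rho>0$ are arbitrary and fixed, so $\beta(1)\ge\beta(k)\ge\beta_\infty=2\pi/(1+\tau)$. The positive constants $c,C$ may change from line to line. The amplitudes $a_\kk=\beta(k)^{1/2}\breve{\hat g}(\kk,k)$ of the ``diagonal'' modes obey
\begin{equation}\label{L}
\dot a=L[g]a,\qquad
L[g]_{\kk\pp}=(\pp\times\kk)\sqrt{\beta(k)\beta(p)}\int_0^\infty J_0(kv)J_0(pv)\,\hat g(\kk-\pp,v)\,v\,dv ,
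\end{equation}
and $L[g]$ is skew-Hermitian. We shall use $|J_0(s)|\le\min\{1,\sqrt{2/(\pi s)}\}$, which gives
\begin{equation}\label{Lbound}
|L[g]_{\kk\pp}|\le C\,\frac{|\pp\times\kk|}{\sqrt{kp}}\int_0^\infty|\hat g(\kk-\pp,v)|\,dv
\le C\,|\kk-\pp|\int_0^\infty|\hat g(\kk-\pp,v)|\,dv ,
\end{equation}
and the large-argument formula, valid for $k,p,v\ge1$,
\begin{equation}\label{JJ}
\pi\sqrt{kp}\;vJ_0(kv)J_0(pv)=\cos[(k-p)v]+\sin[(k+p)v]+O\big(1/(v\min\{k,p\})\big).
\end{equation}

The quadratic invariants are the electrostatic energy $E=\sum_\kk E(\kk)$, with $E(\kk)=|a_\kk|^2$, and $G(v)=\sum_\kk|\hat g(\kk,v)|^2$ for each $v$. We take $W=\int_0^\infty G(v)(1+v^2)\,v\,dv$ as the free energy and put $\kappa=W/E$. For bounded velocities this $W$ is comparable with that of ZC. The bound on $J_0$ and the Cauchy--Schwarz inequality give the Fj{\o}rtoft constraint of Refs.~\cite{PT,PTD} in a form that needs no velocity cutoff:
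\begin{equation}\label{Fj}
\bar k\equiv E^{-1}\sum_\kk kE(\kk)\le\beta(1)\,\kappa .
\end{equation}
This inequality also gives uniqueness. For the difference $g_1-g_2$ of two solutions, it bounds the mean square of the gyroaveraged electric field by $Cv^{-1}W[g_1-g_2]$. Hence $|\frac{d}{dt}W[g_1-g_2]|\le CW[g_1-g_2]$ while $\int\sup_\xx|\nabla g_2|^2(1+v^2)\,dv$ is bounded, as it is for all solutions below.

Call $g$ \emph{admissible} if it is a real trigonometric polynomial in $\xx$ of zero mean whose coefficients are even Schwartz functions of $v$. A \emph{bath} $B$ is an admissible function with no diagonal part, that is, with $E=0$. A \emph{seed} $f$ is an admissible function with $E=1$. For $B\neq0$ and small $\eps$, the datum $B+\eps f$ has $E=\eps^2$ and $\kappa\asymp\eps^{-2}$. Density of a set of baths refers to the $C^\infty$ topology in $\xx$ and the Schwartz topology in $v$. A set of baths is called open if it is open among the baths of each bounded degree.

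\medskip
\noindent{\bf Theorem A.} {\it There is $C$ such that, for every $0<\delta<1/2$ and every integer $K\ge C/\delta$, there are an admissible $g_0$, supported in $1\le v\le2$ and with $\kappa\le CK/\delta$, and a time $0<t_K\le C/K$ with the following property. At time $t_K$, the solution starting from $g_0$ has at least $(1-\delta)E$ at $k=\sqrt{K^2+1}$, and the solution starting from $-g_0$ has at least $(1-\delta)E$ at $k=1$.}
\medskip

The two data have the same $|\breve{\hat g}(\kk,b)|^2$ for all $\kk$ and $b$. Since $-g(-t)$ solves Eq.~(\ref{gk}) whenever $g(t)$ does, the first solution carries almost all of $E$ from $k=1$ to $k\approx K$ between $-t_K$ and $t_K$, and the second carries it the other way. By Eq.~(\ref{Fj}), either transfer requires $\kappa\ge cK$. The order of $\kappa$ in $K$ is therefore optimal.

\medskip
\noindent{\bf Theorem B.} {\it For every seed $f$ there is an open dense set of baths $B$ with the following property. There are $\theta,c,C,t_0>0$, depending on $B$ and $f$, such that for all small $\eps>0$ the solution starting from $B+\eps f$ exists for $|t|\le c\eps^{-1/6}$ and}
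\begin{equation}\label{cascade}
\sum_{c|t|\le k\le C|t|}E(\kk,t)\ge\theta E,\qquad \bar k(t)\asymp|t|,
\qquad\text{for}\quad t_0\le|t|\le c\,\eps^{-1/6}.
\end{equation}

For the third statement, put $F(s)=|s|\exp[-1/(s^2(2-s^2))]$ for $0<|s|<\sqrt2$ and $F(s)=0$ otherwise. Let $\gamma(v)=2\int_0^\infty F(s)\cos(sv)\,ds$, and define cells and stripes by
\[
B^{\rm c}=\gamma(v)\,[\sin(x_1+x_2)-\sin(x_1-x_2)],\qquad
B^{\rm s}=\sqrt2\,\gamma(v)\sin(x_1+x_2).
\]

\noindent{\bf Theorem C.} {\it Both $B^{\rm c}$ and $B^{\rm s}$ are baths. Let $0<\delta<1/2$, and let the seed $f$ have a single pair of wavevectors $\pm\kk_0$, at an angle of at least $\delta$ from the lines $k_1=\pm k_2$, with $k_0$ large enough. Then Eq.~(\ref{cascade}) holds for $B^{\rm c}+\eps f$ with $\theta=1-\delta$. For $B^{\rm s}+\eps f$, at least $(1-\delta)E$ stays below a wavenumber independent of $\eps$ for all $|t|\le c\eps^{-1/6}$.}
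\medskip

These two data share $E(\kk)$, $G(v)$ and the shell spectrum $\sum_{|\kk|=k}|\breve{\hat g}(\kk,b)|^2$. They therefore have the same absolute equilibrium.

The reversal of the cascade at large $\kappa$ was predicted by mode counting, and seen in simulations, by PT. Plunk, Tatsuno and Dorland \cite{PTD} extended the constraints and added linear stability calculations and transfer diagnostics, and Plunk \cite{P} studied a forward cascade at long wavelengths. The equilibrium approach is developed in Ref.~\cite{ZH}. We know of no earlier proof of such transfers for Eq.~(\ref{gk}). The wavevectors in Theorem~A are those of the usual four-wave truncation, which PT also used. What is added is control of the full equation, uniformly in $K$. Theorems B and C rest on the observation that $iL[B]$ is a pseudodifferential operator of order zero. The treatment of such operators by escape functions and Mourre theory is due to Colin de Verdi\`ere and Saint-Raymond \cite{CS,C}, who were studying internal wave attractors; see also Ref.~\cite{DZ}. Maspero and coworkers \cite{M} have used Mourre theory to produce energy transfer in Schr\"odinger and water wave equations. Escape functions are known to exist for generic symbols on surfaces \cite{C}, but the gyrokinetic symbols have a special form, so we construct them directly.

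All three proofs begin by replacing $L[g]$ in Eq.~(\ref{L}) with $L[B]$. We justify this by the standard device of a shrinking radius of analyticity. Let $X=L^2((0,\infty),(1+v)^4dv)$, and write $|\cdot|$ for its norm as well. For $n\in\mathbb Z^2$, $a_n\in\mathbb C$ and $h_n\in X$, consider
\begin{equation}\label{abs}
\dot a_n=\sum_m a_m\,\ell_{nm}(B_{n-m}+h_{n-m}),\qquad
\dot h_n=\sum_m a_m\,M_{nm}(B_{n-m}+h_{n-m}),
\end{equation}
where the $\ell_{nm}$ are linear functionals and the $M_{nm}$ are linear operators on $X$.

\medskip
\noindent{\bf Lemma.} {\it Suppose that $\|\ell_{nm}\|,\|M_{nm}\|\le R|m\times n|$. Suppose that $B$, $a(0)$ and $h(0)$ are supported in $|n|\le R$, with $|B_n|\le R$ and $|a_n(0)|,|h_n(0)|\le R\eps$. Suppose also that $L_{nm}=\ell_{nm}(B_{n-m})$ is a bounded skew-Hermitian operator on $\ell^2$ with $\big||n|-|m|\big|\,|L_{nm}|\le R$. There are $c,C$, depending only on $R$, such that if $T\ge1$ and $\eps T^6\le c$, then Eq.~(\ref{abs}) has a solution on $[-T,T]$ with}
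\begin{equation}\label{approx}
\sum_n e^{2|n|/T}\big(|a_n|^2+T^{-4}|h_n|^2\big)\le C\eps^2,\qquad
\|a(t)-e^{tL}a(0)\|_{\ell^2}\le C\eps^2T^6 .
\end{equation}

To prove this, take $t\ge0$; negative times are treated alike. First restrict Eq.~(\ref{abs}) to a large ball of indices. Put
\[
w_n=(1+|n|/T)^3e^{\sigma|n|},\quad \sigma=\frac{2-t/T}{T},\qquad
\|u\|_w^2=\sum_n w_n^2|u_n|^2,\quad [u]^2=\sum_n|n|w_n^2|u_n|^2 .
\]
The decrease of $w_n$ contributes $-[u]^2/T^2$ to $\frac12\frac{d}{dt}\|u\|_w^2$. There are three other contributions.

The first comes from $L$. By skewness, ${\rm Re}\sum w_n^2\bar a_nL_{nm}a_m=\frac12\sum(w_n^2-w_m^2)\bar a_nL_{nm}a_m$. Only $|n-m|\le R$ occurs, and there $|w_n^2-w_m^2|\le Cw_nw_m\big||n|-|m|\big|/T$. This contribution is thus at most $C\|a\|_w^2/T$.

The second comes from $B$ in the equation for $h$. For $|n-m|\le R$ we have $|m\times n|\le R\sqrt{|m||n|}$ and $w_n\le Cw_m$, so it is at most $C[a][h]$.

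The third comes from the quadratic terms. If $m+l=n$ and $|l|\le|m|$, then $|m\times n|\le|l|\sqrt{|m||n|}$ and $w_n\le8w_me^{\sigma|l|}$. The same holds with $m$ and $l$ exchanged. Also $\sum_l|l|e^{\sigma|l|}|u_l|\le CT^2\|u\|_w$ by Cauchy--Schwarz. Young's inequality then gives, for $u=a$ or $u=h$,
\[
\sum_{m+l=n}w_n^2|m\times n|\,|u_n||a_m||h_l|\le CT^2[u]\big([a]\,\|h\|_w+\|a\|_w[h]\big).
\]

Now set $z=h/(\Lambda T^2)$ with $\Lambda\ge1$, and put $Y^2=\|a\|_w^2+\|z\|_w^2$ and $D^2=[a]^2+[z]^2$. The estimates combine to
\[
\frac12\frac{dY^2}{dt}\le\frac{C}{T}Y^2-\frac{D^2}{T^2}\Big(1-\frac C\Lambda-C\Lambda T^6Y\Big).
\]
Fix $\Lambda\ge2C$. While the bracket is positive, $Y(t)\le e^CY(0)\le C'\eps$ on $[0,T]$. If $\eps T^6$ is small, this bound keeps the bracket positive. The first estimate in Eq.~(\ref{approx}) follows, uniformly in the ball.

As the ball grows, a subsequence converges for each $n$, uniformly in $t$ for $a_n$ and weakly in $X$ for $h_n$. Each term of Eq.~(\ref{abs}) is a scalar $a_m$ times an affine function of one $h_l$, and the tails of the sums are uniformly small. The limit therefore solves Eq.~(\ref{abs}). Finally,
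\[
\|\dot a-La\|_{\ell^2}\le R\,\big\||m|a_m\big\|_{\ell^1}\big\||l|h_l\big\|_{\ell^2}\le C(T^2\eps)(T^3\eps),
\]
and $e^{tL}$ is unitary. Duhamel's formula completes the proof of the Lemma.

In our applications $h$ is the departure of $g$ from the bath, and the equation for $a$ is the diagonal Hankel transform of the equation for $h$. The relation between $a$ and $g$ is therefore preserved, as is reality, and we obtain a solution of Eq.~(\ref{gk}). It is smooth in $\xx$ and $v$, because it is the initial datum transported by the gyroaveraged flow of an analytic potential.

We now prove Theorem~A. The wavevectors $\kk=(n_1,Kn_2)$, $n\in\mathbb Z^2$, form an invariant sublattice. Let $\pp$ correspond to $m$ in the same way, put $t'=Kt$, and write $\hat g(\kk)=K^{1/2}(B_n+h_n)$. In the time $t'$, Eqs.~(\ref{gk}) and (\ref{L}) take the form (\ref{abs}) with
\[
\ell_{nm}(u)=(m\times n)\sqrt{K\beta(k)\beta(p)}\int_0^\infty J_0(kv)J_0(pv)\,u\,v\,dv,\qquad
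M_{nm}u=(m\times n)\sqrt{\beta(p)}\,J_0(pv)\,u .
\]
If $m\times n\ne0$, then $m_2$ or $n_2$ is nonzero, so $kp\ge K$. Hence $\|\ell_{nm}\|\le C|m\times n|\sqrt{K/(kp)}\le C|m\times n|$, uniformly in $K$.

Fix $\xi\in C_c^\infty(1,2)$ with $\xi\ge0$ and $\int\xi\,dv=1$. The only nonzero coefficients of the bath will be
\[
B_{(0,\pm1)}=K^{1/2}J_0(Kv)\,[\xi'(v)-c_K\xi(v)],
\]
where $c_K$ is chosen to make the Hankel transform vanish at $b=K$. By Eq.~(\ref{JJ}), $c_K\to0$, and these coefficients are bounded in $X$. The entry $L_{nm}$ vanishes unless $n-m=(0,\pm1)$ and $n_1\neq0$. In that case $|m\times n|=|n_1|$ and $\big||n|-|m|\big|\le|n_2+m_2|/(2|n_1|)$, so
\[
\big||n|-|m|\big|\,|L_{nm}|\le C|n_2+m_2|\sqrt{K/(kp)}\le C .
\]
The last step uses $kp\ge K$ if $n_2m_2=0$, and $kp\ge K^2|n_2m_2|$ otherwise.

The operator $L$ preserves the column $n=(1,j)$. Let $e_j$ be its basis vectors and $k_j=\sqrt{1+j^2K^2}$. Then $Le_j=\mu_je_{j+1}-\mu_{j-1}e_{j-1}$, with
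\[
\mu_j=K\sqrt{\beta(k_j)\beta(k_{j+1})}\int_1^2J_0(k_jv)J_0(k_{j+1}v)J_0(Kv)\,(\xi'-c_K\xi)\,v\,dv .
\]
We have $\mu_1=\mu_{-2}=O(K^{-1/2})$. Since $\sqrt{K^2+1}-K\to0$, Eq.~(\ref{JJ}) gives
\[
\mu_0=\mu_{-1}\longrightarrow\frac{\sqrt{\beta(1)\beta_\infty}}{\pi}\int_1^2J_0\,\xi'\,dv
=\frac{\sqrt{\beta(1)\beta_\infty}}{\pi}\int_1^2J_1\,\xi\,dv>0 .
\]
With $e_*=(e_1-e_{-1})/\sqrt2$ it follows that
\[
Le_0=\sqrt2\,\mu_0e_*,\qquad Le_*=-\sqrt2\,\mu_0e_0+O(K^{-1/2}).
\]
Put $t_*=\pi/(4\sqrt2\,\mu_0)$. Up to errors $O(K^{-1/2})$, the vector $(e_0+e_*)/\sqrt2$ is sent to $e_*$ by $e^{t_*L}$ and to $e_0$ by $e^{-t_*L}$.

Take $a(0)=\eps(e_0+e_*)/2$ on this column and complete it by $a_{-n}=\bar a_n$, so that $E=\eps^2$. These amplitudes are produced by
\[
K^{1/2}h_n(0)=a_n(0)\,\beta(k)^{-1/2}J_0(kv)\,\xi(v)\Big/\int_1^2J_0(kv)^2\xi\,v\,dv .
\]
The denominator is at least $c/k$, and $k\le2K$, so $|h_n(0)|\le C\eps$. The Lemma thus applies with $R$ independent of $K$ and with $T=\max\{1,t_*\}\le C$. At $t'=t_*$ the fraction of $E$ away from $k=\sqrt{K^2+1}$ is at most $C(\eps^2+K^{-1})$. At $t'=-t_*$ the same bound holds for the fraction away from $k=1$. Moreover $W\le CK$. Taking $\eps^2=c\delta$ and $t_K=t_*/K$, and using the symmetry $g(t)\mapsto-g(-t)$, proves Theorem~A.

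For the other two theorems no rescaling is needed. By Eq.~(\ref{Lbound}), the Lemma applies to $B+\eps f$ with $n=\kk$ and with $R$ depending only on $B$ and $f$. Write $a(0)=\eps u$, so that $\|u\|=1$. We must study $e^{-it\cH}u$ for the bounded self-adjoint operator $\cH=iL[B]$.

We first compute its symbol. Let $\kk=\pp+\qq$ with $\qq$ fixed, and put $d=k-p$. Neumann's addition formula gives
\[
\int_0^\infty J_0(kv)J_0(pv)B_\qq(v)\,v\,dv=\frac1{2\pi}\int_{-\pi}^{\pi}\breve B_\qq\Big(\sqrt{d^2+4kp\sin^2(\vartheta/2)}\Big)\,d\vartheta .
\]
The function $\breve B_\qq(\sqrt{d^2+s^2})$ is Schwartz in $(d,s)$. Insert a smooth cutoff around $\vartheta=0$. The part away from $\vartheta=0$ decreases rapidly in $p$, with all derivatives. In the other part, the substitution $s=2\sqrt{kp}\sin(\vartheta/2)$ yields $(kp)^{-1/2}\Phi(d,(kp)^{-1/2})$, where $\Phi$ is smooth and $\Phi(d,0)$ equals
\begin{equation}\label{Fq}
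F_\qq(d)=\frac1{2\pi}\int_{-\infty}^{\infty}\breve B_\qq\big(\sqrt{d^2+s^2}\big)\,ds=\frac1\pi\int_0^\infty B_\qq(v)\cos(vd)\,dv .
\end{equation}
For large $p$, the quantities $d$, $(kp)^{-1/2}$ and $\beta$ are classical symbols in $\pp$. Their leading terms are $\om\cdot\qq$, $1/p$ and $\beta_\infty$, where $\om=\pp/p$. Hence $\cH$ is a classical pseudodifferential operator of order zero on the torus, with principal symbol
\begin{equation}\label{H}
H(\xx,\om)=i\beta_\infty\sum_\qq(\om\times\qq)\,F_\qq(\om\cdot\qq)\,e^{i\qq\cdot\xx}.
\end{equation}
This function is real, is odd in $\om$, and has zero mean in $\xx$. The full symbol depends continuously on $B$ among baths of bounded degree.

Two consequences will be used. Let $e_\kk$ denote the Fourier basis, and let $k\to\infty$ with $\kk/k\to\om$. For every continuous $\zeta$,
\begin{equation}\label{avg}
\langle e_\kk,\zeta(\cH)e_\kk\rangle\to\int\zeta\big(H(\xx,\om)\big)\frac{d^2x}{4\pi^2},\qquad
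\langle e_{-\kk},\zeta(\cH)e_\kk\rangle\to0 .
\end{equation}
For polynomials this follows from the symbol and the finite range of the matrix $\cH$, and in general it follows by uniform approximation. Next, Eq.~(\ref{Fq}) is an Abel transform, with inverse
\begin{equation}\label{abel}
\breve B_\qq(b)=-2\int_b^\infty\frac{F_\qq'(s)\,ds}{\sqrt{s^2-b^2}} .
\end{equation}
The bath condition $\breve B_\qq(q)=0$ thus involves $F_\qq$ only outside $[-q,q]$, whereas $H$ involves it only inside. Any smooth even function on $[-q,q]$ can be extended so as to meet this single linear condition.

The forward motion comes from escape functions, as in Refs.~\cite{CS,C}. Regard $H$ as homogeneous of degree zero in $\kk$. Call $\lambda$ an \emph{escape value} if some smooth real $A(\xx,\kk)$, homogeneous of degree one in $\kk\ne0$, satisfies
\[
\{H,A\}\equiv\partial_\kk H\cdot\partial_\xx A-\partial_\xx H\cdot\partial_\kk A>0\qquad\text{on }H=\lambda .
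\]
Equivalently, $H$ has negative derivative there along the flow $\dot\xx=\partial_\kk A$, $\dot\kk=-\partial_\xx A$. The escape values form an open set $\Omega$. Let $\Omega'$ be $\Omega$ with the eigenvalues of $\cH$ removed, and let $P$ be the spectral projection of $\cH$ onto $\Omega'$. We claim that
\begin{equation}\label{claim}
\text{Eq.~(\ref{cascade}) holds for every }\theta\text{ with }0<\theta<\|Pu\|^2 .
\end{equation}

Let $\lambda\in\Omega$, and let $\cA$ be a symmetric first-order operator with principal symbol $A$. It is essentially self-adjoint on smooth functions. Its iterated commutators with $\cH$ have order zero, so those with $\chi(\cH)$ are bounded for every $\chi\in C_c^\infty$. In this situation we may use two published results, in which $\Pi_J$ is the spectral projection of $\cH$ onto an open interval $J$ and $c_0>0$.

(i) If $\Pi_J\,i[\cH,\cA]\,\Pi_J\ge c_0\Pi_J-\cK$ with $\cK$ compact, then each compact subset of $J$ contains finitely many eigenvalues, counted with multiplicity. There are none if $\cK=0$ (Mourre \cite{Mo}).

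(ii) If $\cK=0$, then for $\chi\in C_c^\infty(J)$, $s\in\mathbb R$ and $0<c_1<c_0$, the norm of $\one(\cA<s+c_1t)\,e^{-it\cH}\chi(\cH)\,\one(\cA>s)$ tends to zero as $t\to+\infty$ (Hunziker, Sigal and Soffer \cite{HSS}, Theorem 1.1).

By compactness, $\{H,A\}+N(H-\lambda)^2$ is everywhere positive for large $N$. The symbol calculus then gives $i[\cH,\cA]+N(\cH-\lambda)^2\ge2c-\cK$ with $\cK$ compact, so (i) applies near $\lambda$. If $\lambda\in\Omega'$, then $\cK\le c+N'(\cH-\lambda)^2$ for some $N'$. Otherwise there would be unit vectors $\psi_j$ with $(\cH-\lambda)\psi_j\to0$ and $\langle\psi_j,\cK\psi_j\rangle>c$, which is impossible because such vectors tend weakly to zero. Enlarging $N$, we obtain
\begin{equation}\label{mourre}
i[\cH,\cA]+N(\cH-\lambda)^2\ge c .
\end{equation}
Hence (ii) applies on a short interval around each $\lambda\in\Omega'$.

The vectors $\chi(\cH)\one(\cA>s)\psi$ obtained from these intervals span a dense subspace of the range of $P$. Since $\cA$ has order one, for $\nu>0$ and large $t$ we have
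\[
\|\one(k<\nu t)\,\one(\cA\ge s+c_1t)\|\le\frac{\|\cA\,\one(k<\nu t)\|}{s+c_1t}\le\frac{C(1+\nu t)}{s+c_1t}.
\]
Combine this with (ii) and with density, and treat negative times by changing the signs of $\cH$ and $\cA$. The result is
\[
\lim_{\nu\to0}\ \limsup_{|t|\to\infty}\ \|\one(k<\nu|t|)\,e^{-it\cH}Pu\|=0 .
\]
Taking the scalar product with $e^{-it\cH}Pu$ shows that
\[
\|\one(k\ge\nu|t|)\,e^{-it\cH}u\|\,\|Pu\|\ge\|Pu\|^2-\|\one(k<\nu|t|)\,e^{-it\cH}Pu\| .
\]
For small $\nu$ and large $|t|$, the linear solution thus has at least $\|Pu\|^2$ of its energy in $k\ge\nu|t|$, up to an arbitrarily small loss. Now use Eq.~(\ref{approx}) with $T=|t|\le c\eps^{-1/6}$; by uniqueness, the solutions for different $T$ agree. The second estimate gives $\|a(t)/\eps-e^{-it\cH}u\|\le Cc^6$, which is as small as we wish. The first bounds the fraction of $E$ in $k>C'|t|$ by $Ce^{-2C'}$, and gives $\bar k\le C|t|$. This proves (\ref{claim}).

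Theorem~B will follow once we show that, for fixed $u$, the condition $Pu\ne0$ is open and dense in $B$. For openness, choose $\lambda\in\Omega'$ in the support of the spectral measure of $u$. The inequality $\{H,A\}>0$ near the level $H=\lambda$ persists under small changes of $B$, and so does Eq.~(\ref{mourre}) with $c/2$ in place of $c$. By (i), a fixed interval around $\lambda$ therefore stays in $\Omega'$. For $\chi$ supported in that interval with $\chi(\lambda)=1$, the vector $\chi(\cH)u$ is nonzero and depends continuously on $B$. Hence $Pu$ stays nonzero.

For density, we first make $H$ a Morse function of $(\xx,\alpha)$, where $\om=(\cos\alpha,\sin\alpha)$. By the remark after Eq.~(\ref{abel}), the six functions $(\om\times\qq)\cos(\qq\cdot\xx)$ and $(\om\times\qq)\sin(\qq\cdot\xx)$, with $\qq=(1,0),(0,1),(1,1)$, are symbols of baths. At any point $(\xx_0,\alpha)$, their combinations $(\om\times\qq)\sin[\qq\cdot(\xx-\xx_0)]$ and $(\om\times\qq)\cos[\qq\cdot(\xx-\xx_0)]$ have gradients $((\om\times\qq)\qq,0)$ and $(\mathbf 0,-\om\cdot\qq)$. These span $\mathbb R^3$, since at least two of the three $\qq$ are not parallel to $\om$, and not all are perpendicular to it. By the parametric form of Sard's theorem, adding almost any combination of the six baths makes $H$ Morse.

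The maximum $H_*$ of a Morse symbol is positive, and we show that all values just below it are escape values. Near a maximum point, translate and rotate so that the point is $\xx=0$, $\om=(1,0)$. Let $y=k_2/k_1$ be the slope of $\kk$. Completing the square gives
\[
H=H_*-\varrho\,x_1^2-Q(x_2-m_1x_1,\ y-m_2x_1)+\text{cubic terms},
\]
with $\varrho>0$, real $m_1,m_2$ and a positive definite quadratic form $Q$. Take
\[
A=k_1x_1+\tfrac12k_2x_2+\tfrac12x_1(m_1k_2-m_2k_1x_2).
\]
To first order its flow is $\dot x_1=x_1$, $\dot x_2=(x_2+m_1x_1)/2$, $\dot y=(y+m_2x_1)/2$. Both arguments of $Q$ then grow at the rate $1/2$, so $\{H,A\}=2\varrho x_1^2+Q+\text{cubic terms}$. This is positive in a punctured neighborhood of the maximum. Cut $A$ off outside that neighborhood, and add the functions belonging to the finitely many maxima. Every level slightly below $H_*$ lies in these punctured neighborhoods, and so is an escape value. By (i), we can choose $\lambda\in\Omega'$ with $0<\lambda<H_*$.

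Suppose that $Pu=0$ for this Morse bath $B$. We shall find a bath $B'$ such that $Pu\ne0$ for $B+\eta B'$ and all small $\eta\ne0$. As in the proof of openness, choose $r>0$ so that $[\lambda-2r,\lambda+2r]$ stays in $\Omega'$ under small perturbations. Take a smooth $\chi$ supported in $[\lambda-r,\lambda+r]$ with $\chi(\lambda)=1$. Put $Z=\cH-\lambda$ and $V=iL[B']$. Since $Pu=0$, the vectors $u_j=Z^{-j-1}u$, $j\ge0$, exist and satisfy $\|u_j\|\le(2r)^{-j-1}$. Iterating $u_{j-1}=(Z+\eta V)u_j-\eta Vu_j$, with $u_{-1}=u$, gives the geometrically convergent expansion
\[
\chi(\cH+\eta V)u=-\eta\sum_{j\ge0}\chi(\cH+\eta V)(Z+\eta V)^jVu_j=-\eta S(V)+o(\eta),
\qquad S(V)=\sum_{j\ge0}\chi(\cH)Z^jVu_j .
\]
It suffices to find $B'$ with $S(V)\ne0$. Assume there is none. Then $S$ also vanishes on complex combinations of these operators $V$, and on their bounded strong limits.

Choose $\pp_0\neq0$ with $(u_0)_{\pp_0}\ne0$. Choose $\om$ of irrational slope with $\max_\xx H(\xx,\om)>\lambda$. Since $H(\cdot,\om)$ has zero mean, it takes the value $\lambda$. Let $\kk$ tend to infinity in the lattice with $\kk/k\to\om$ and with $k/p_0$ irrational. The last condition can be met because, by choosing the parities of the components of $\kk$, we can make the exponent of $2$ in $k^2$ equal to either $0$ or $1$. For each such $\kk$, put $\qq=\kk-\pp_0$ and consider
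\[
U^{-1}\xi(v/U)\sin[(k+p_0)v]\,e^{i\qq\cdot\xx},\qquad U\to\infty .
\]
For large $k$ we have $k+p_0>q$. Integration by parts then shows that the Hankel transform of this profile at $b=q$ tends to zero. After subtraction of a vanishing multiple of a fixed profile, the function is a complex combination of two baths. The corresponding operators are uniformly bounded by Eq.~(\ref{Lbound}). By Eq.~(\ref{JJ}), their entries from $\pp$ to $\pp+\qq$ converge to
\[
\frac{i\,(\pp\times\qq)}{2\pi}\sqrt{\frac{\beta(p)\beta(|\pp+\qq|)}{p\,|\pp+\qq|}}
\qquad\text{if}\quad p+|\pp+\qq|=p_0+k,
\]
and to zero otherwise. The operators therefore converge strongly.

Only two lattice points lie on this ellipse when $k$ is large. Indeed, square roots of distinct squarefree integers are linearly independent over the rationals, so $\{p,|\pp+\qq|\}=\{p_0,k\}$. If $p=p_0$, then $(\pp-\pp_0)\cdot\qq=0$. There are finitely many $\pp$ with $p=p_0$, and $\qq/q$ tends to an irrational direction, so $\pp=\pp_0$. The other case reduces to this one under $\pp\mapsto-\pp-\qq$, and gives $\pp=-\kk$. The limit operator is thus a nonzero multiple of $\psi\mapsto\psi_{\pp_0}e_\kk-\psi_{-\kk}e_{-\pp_0}$. The vanishing of $S$ on it reads
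\[
\zeta(\cH)e_\kk=\sum_{j\ge0}(u_j)_{-\kk}\,\chi(\cH)Z^je_{-\pp_0},\qquad
\zeta(s)=\chi(s)\sum_{j\ge0}(u_j)_{\pp_0}(s-\lambda)^j .
\]
As $k\to\infty$, the right side of the first equation tends to zero by dominated convergence. By Eq.~(\ref{avg}), the squared norm of the left side tends to the spatial mean of $|\zeta(H(\xx,\om))|^2$. This mean is positive, because $\zeta(\lambda)=(u_0)_{\pp_0}\ne0$ and $H(\cdot,\om)$ takes the value $\lambda$. The contradiction proves density, and with it Theorem~B.

In Theorem~C, the function $F$ is smooth, even and supported in $[-\sqrt2,\sqrt2]$. Hence $\gamma$ is an even Schwartz function, and $\breve\gamma(\sqrt2)=0$ by Eq.~(\ref{abel}). Thus $B^{\rm c}$ and $B^{\rm s}$ are baths. Put $\Psi(\alpha)=2\beta_\infty|\cos2\alpha|\exp(-1/\cos^22\alpha)$, extended by continuity. For $B^{\rm c}$, Eq.~(\ref{H}) gives
\[
H=\Psi(\alpha)\cos x_1\cos x_2\quad\text{for }|\alpha|\le\tfrac\pi4,\qquad
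H=\Psi(\alpha)\sin x_1\sin x_2\quad\text{for }|\alpha-\tfrac\pi2|\le\tfrac\pi4,
\]
and oddness in $\om$ gives the other two sectors.

The set $H\ne0$ is a finite union of open boxes. After a translation and a rotation, each box is $|x_1|,|x_2|<\pi/2$, $|\alpha|<\pi/4$, with $H=\pm\Psi(\alpha)\cos x_1\cos x_2$. The flow of $k_1x_1+k_2x_2/2$ multiplies $x_1$, $x_2$ and $\tan\alpha$ by growing exponentials. Each of the three factors of $|H|$ has negative derivative along it unless its argument is zero. Hence $|H|$ has negative derivative throughout the box except at the center. A nonzero level set of $H$ meets each box in a compact set, so we may cut off these functions and add them with the appropriate signs. Every $\lambda\ne0,\pm H_*$ is therefore an escape value.

Take $\chi\in C_c(\Omega)$ with $0\le\chi\le1$. By (i), $P\ge\chi(\cH)$ up to an operator of finite rank. As $k_0\to\infty$, the vector $u$ tends weakly to zero. Along any sequence with $\kk_0/k_0\to\om$, Eq.~(\ref{avg}) then gives
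\[
\liminf\|Pu\|^2\ge\frac12\sum_\pm\int\chi\big(H(\xx,\pm\om)\big)\frac{d^2x}{4\pi^2}.
\]
For the permitted directions, $H(\xx,\pm\om)\in\Omega$ for almost every $\xx$. Letting $\chi$ increase to $1$ on $\Omega$ shows that $\|Pu\|\to1$. The assertion about $B^{\rm c}$ now follows from (\ref{claim}).

For $B^{\rm s}$, the operator $\cH$ preserves the two chains $\pm\kk_0+j(1,1)$, $j\in\mathbb Z$. On them $|\pp\times\kk|$ is constant, so the entries are $O(1/|j|)$ by Eq.~(\ref{Lbound}). The restriction of $\cH$ is therefore compact and has a basis of eigenvectors. It follows that the orbit $e^{-it\cH}u$ is precompact in $\ell^2$, so its tail at large $k$ is small uniformly in $t$. Equation~(\ref{approx}) transfers this to the nonlinear solution, and Theorem~C is proved.

One may also require finite perturbed entropy, which calls for Gaussian decay in $v$ \cite{PTD}. This does not affect the conclusions. The data of Theorem~A have bounded velocities. Baths with bounded velocities are dense among those of each degree, so Theorem~B holds within that class. In Theorem~C, a compact subset of $\Omega$ remains in $\Omega$ under small changes of the bath, so for each $\delta$ the profile $\gamma$ can be replaced by a compactly supported one.

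ZC's objection thus holds for actual solutions: the whole spectrum $|\breve{\hat g}(\kk,b)|^2$ does not determine the direction, and almost complete forward transfer to wavenumber $K$ already occurs at $\kappa\asymp K$, well below the value $\kappa\asymp K^2$ that PT estimated for reversal by diffusive spreading. The reversal seen by PT is nonetheless generic as $\kappa\to\infty$. This is compatible with reversibility, because Eq.~(\ref{cascade}) holds for both signs of $t$. The cascade is governed by the rays of the symbol (\ref{H}), which depend on information that neither the constraint nor the equilibria retain. Our proof follows it up to $k\asymp\kappa^{1/12}$, while Eq.~(\ref{Fj}) must stop it by $k\asymp\kappa$. We have not determined where in between the generic cascade ends, and we make no claim about later relaxation or about forced, collisional steady states.

\end{document}
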